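\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tmix}{t_{\textsc{mix}}}
\newcommand{\tv}[1]{\left\|#1\right\|_{\textsc{tv}}}
\newcommand{\brho}{\overline{\rho}}

\title{A short proof of cutoff for the mean-field zero-range process\\ with bounded monotone rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hermon and Salez proved that the zero-range process on the complete graph, with bounded non-decreasing rates and a converging density of particles, has a cutoff at an explicit time. We give a short and self-contained proof of their theorem, including the asymptotics of the mixing time from every initial state. The speed at which large piles of particles dissolve is identified by counting the discrepancies that cancel under the basic coupling with a stationary process. Fast mixing after dissolution follows from an explicit Lyapunov function. The argument needs no equivalence of ensembles, no compactness in path space and no uniqueness theorem for a limiting equation.
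\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Model}

In the zero-range process of Spitzer \cite{Spitzer}, $m\ge1$ identical particles occupy the sites of $[n]=\{1,\ldots,n\}$, and a site holding $k$ particles emits one at rate $r(k)$. In the \emph{mean-field} model, the emitted particle lands on a uniformly chosen site. This defines a Markov chain $(X(t))_{t\ge0}$ on $\Omega:=\{x\in\Z_+^n\colon x_1+\cdots+x_n=m\}$, with generator and reversible law
\[
(\cL\varphi)(x)=\frac1n\sum_{i,j\in[n]}r(x_i)\bigl(\varphi(x-\delta_i+\delta_j)-\varphi(x)\bigr),
\qquad
\pi(x)\propto\prod_{i=1}^n\frac1{r(1)\cdots r(x_i)}.
\]
Here $\delta_i$ is the configuration made of one particle at $i$. Writing $P_x^t$ for the law of $X(t)$ when $X(0)=x$, we define the mixing times, for $\varepsilon\in(0,1)$, by
\[
\tmix(x;\varepsilon):=\min\left\{t\ge0\colon\tv{P_x^t-\pi}\le\varepsilon\right\},
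\qquad
\tmix(\varepsilon):=\max_{x\in\Omega}\tmix(x;\varepsilon).
\]
For constant rates, Morris \cite{Morris} found the order of the spectral gap, and Merle and Salez \cite{MS} used it to prove cutoff. Hermon and Salez \cite{HS} then obtained cutoff for all bounded non-decreasing rates, and Tran \cite{Tran} studied rates that increase to infinity at most linearly. Our purpose is to simplify the proof of the theorem of Hermon and Salez.

\subsection{Main result}

We fix a bounded non-decreasing rate function, and choose the unit of time so that
\[
0=r(0)<r(1)\le r(2)\le\cdots,\qquad\lim_{k\to\infty}r(k)=1.
\]
For $z\in[0,1)$ and $k\in\Z_+$, let
\[
R(z):=\sum_{k=0}^\infty\frac{z^k}{r(1)\cdots r(k)},
\qquad
\nu_z(k):=\frac1{R(z)}\,\frac{z^k}{r(1)\cdots r(k)},
\qquad
\Psi(z):=\frac{zR'(z)}{R(z)}.
\]
The law $\nu_z$ has mean $\Psi(z)$ and variance $z\Psi'(z)$, and $\Psi$ is unbounded because $R(z)\ge1/(1-z)$. Hence $\Psi$ is an increasing homeomorphism from $[0,1)$ onto $[0,\infty)$.

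\begin{theorem}[Cutoff, Hermon and Salez \cite{HS}]\label{th:main}
Suppose that $n\to\infty$ and $m/n\to\rho\in[0,\infty)$. Then, for each $\varepsilon\in(0,1)$,
\[
\frac{\tmix(\varepsilon)}n\longrightarrow\int_0^\rho\frac{\dd s}{1-\Psi^{-1}(s)}.
\]
\end{theorem}

The proof in \cite{HS} is the only earlier one that we know. The general cutoff criteria developed since then (see \cite{Salez}) concern the width of the transition rather than its location, and play no role here.

We keep the two-step plan of \cite{MS,HS}. The sites carrying order $n$ particles form the \emph{solid phase}, and the others form the \emph{liquid phase}. One shows that a system without a solid phase mixes in time $o(n)$, and one computes how long the solid phase takes to dissolve. We simplify both steps.

The main change is in the second step, where the jump rate in the liquid must be expressed in terms of its density. In \cite{HS}, this is done at equilibrium by large deviations and log-concavity, and is transferred out of equilibrium by truncation, fast mixing and a restart argument. Tightness in Skorokhod space and the analysis of a non-Lipschitz differential equation then give the dissolution time. Here, the relation between rate and density comes directly from one coupling inequality, valid from any initial state (Lemma \ref{lm:cancel}), and the dissolution time follows by a change of variables.

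In the first step, \cite{HS} proves a concentration bound for the number of empty sites, and then builds a coalescence estimate in several stages. We replace both by pointwise inequalities for the generator. These also give a sharper bound.

\subsection{Proof outline}

Throughout, $n\ge4$ and $m\le\brho n$, where $\brho$ is fixed. A \emph{constant} is a positive number determined by $r$ and $\brho$. The first step is the following estimate.

\begin{theorem}[Fast mixing]\label{th:liquid}
There are constants $C,c,\eta$ such that, for all $x\in\Omega$ and $t\ge0$,
\begin{equation}\label{eq:liquid}
\tv{P_x^t-\pi}\le Cn^2e^{\eta\|x\|_\infty-ct}
\qquad\text{and}\qquad
\sum_{y\in\Omega}\pi(y)e^{\eta\|y\|_\infty}\le Cn.
\end{equation}
\end{theorem}

Thus $\tmix(x;\varepsilon)=O(\|x\|_\infty+\log n)$, whereas the bound in \cite{HS} has a power of $\log n$. Letting $t\to\infty$ also shows that the spectral gap is at least $c$.

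To state the second step, define for real $a,b\ge0$
\[
\ell_a(x):=\frac1n\sum_{i=1}^n\min(x_i,a),
\qquad
v_x(a):=1-\Psi^{-1}(\ell_a(x)),
\qquad
H_x(b):=\int_0^b\frac{\dd a}{v_x(a)}.
\]
These have a simple meaning. All the tall piles of $x$ shrink at the same speed. Once they have lost height $a$, the liquid has density about $\ell_a(x)$, and the speed is about $v_x(a)$. So $H_x(b)$ is the time needed to lose height $b$. The function $v_x$ is continuous with values in $[\beta,1]$, where $\beta:=1-\Psi^{-1}(\brho)>0$. Therefore $H_x$ has an inverse $f_x\colon[0,\infty)\to[0,\infty)$, and $\beta\le f_x'\le1$. We write $[a]_+:=\max(a,0)$.

\begin{theorem}[Dissolution]\label{th:solid}
For each $T>0$ and each sequence of initial states $x=x(n)\in\Omega$,
\[
\frac1n\,\max_{i\in[n]}\,\sup_{t\le Tn}\bigl|X_i(t)-[x_i-f_x(t)]_+\bigr|\longrightarrow0\quad\text{in probability.}
\]
\end{theorem}

Together, the two theorems identify the mixing time with the dissolution time
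\[
t_\star(x):=H_x(\|x\|_\infty)=\int_0^{\|x\|_\infty}\frac{\dd a}{1-\Psi^{-1}(\ell_a(x))}.
\]

\begin{corollary}[Arbitrary initial state]\label{co:any}
For each $\varepsilon\in(0,1)$, we have $\max_{x\in\Omega}|\tmix(x;\varepsilon)-t_\star(x)|=o(n)$.
\end{corollary}

\begin{proof}
Fix $\alpha>0$ and a sequence $x=x(n)$, and write $t_\star=t_\star(x)$. Since $t_\star\le\brho n/\beta$ and $f_x(t_\star)=\|x\|_\infty$, Theorem \ref{th:solid} shows that $\|X(t_\star)\|_\infty/n\to0$ in probability. By the Markov property and \eqref{eq:liquid},
\[
\tv{P_x^{t_\star+\alpha n}-\pi}\le\PP\left(\eta\|X(t_\star)\|_\infty>\frac{c\alpha n}2\right)+Cn^2e^{-c\alpha n/2}\longrightarrow0.
\]
For the lower bound, we need only consider those $n$ for which $t:=t_\star-\alpha n\ge0$. Then $f_x(t)\le\|x\|_\infty-\alpha\beta n$. The set $\{y\colon\|y\|_\infty\ge\alpha\beta n/2\}$ thus has probability $1-o(1)$ under $P_x^t$ by Theorem \ref{th:solid}, and $o(1)$ under $\pi$ by \eqref{eq:liquid}. As the distance to $\pi$ is non-increasing in time, we get $|\tmix(x;\varepsilon)-t_\star|\le\alpha n$ for large $n$.
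\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $b=\|x\|_\infty$. For $a\le b$, truncating only a tallest pile gives $\ell_a(x)\le(m-b+a)/n$. Hence
\[
\frac{t_\star(x)}n\le\int_{(m-b)/n}^{m/n}\frac{\dd s}{1-\Psi^{-1}(s)}\le\int_0^{m/n}\frac{\dd s}{1-\Psi^{-1}(s)},
\]
with equality throughout when $x=m\delta_1$. Now apply Corollary \ref{co:any}.
\end{proof}

\begin{remark}[Limiting profiles]
Suppose that $m/n\to\rho$, that $x_1\ge\cdots\ge x_n$, and that $x_k/n\to u_k$ for each $k$. For $a>0$, at most $\brho/a$ coordinates exceed $an$, so $\ell_{an}(x)\to\rho-\sum_k[u_k-a]_+$. On $[u_{k+1},u_k]$, this limit increases with slope $k$ from $\rho_k$ to $\rho_{k-1}$, where $\rho_k:=\rho+ku_{k+1}-\sum_{i\le k}u_i$. By dominated convergence, Corollary \ref{co:any} therefore gives the formula of \cite[Corollary 1]{HS}:
\[
\frac{\tmix(x;\varepsilon)}n\longrightarrow\sum_{k=1}^\infty\frac1k\int_{\rho_k}^{\rho_{k-1}}\frac{\dd s}{1-\Psi^{-1}(s)}.
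\]
\end{remark}

Theorem \ref{th:liquid} is proved in Section \ref{sec:liquid} and Theorem \ref{th:solid} in Section \ref{sec:solid}. The two proofs share only the facts listed in Section \ref{sec:prelim}.

\section{Fast mixing of a liquid configuration}\label{sec:liquid}

\subsection{Preliminaries}\label{sec:prelim}

We regard $\cL$ as acting on functions on all of $\Z_+^n$, so that we can vary the number of particles.

\paragraph{Drift of one site.}
Each site gains particles at rate at most $1$ and loses particles at rate at most $1$. The drift of the $i$-th coordinate is
\begin{equation}\label{eq:zeta}
\cL x_i=\zeta(x)-r(x_i),\qquad\text{where}\qquad\zeta(x):=\frac1n\sum_{j=1}^nr(x_j)\in[0,1].
\end{equation}

\paragraph{Exponentiation.}
We have $e^u\le1+u+u^2$ for $|u|\le1$. So if no jump changes $\varphi$ by more than $1$,
\begin{equation}\label{eq:exp}
\cL e^\varphi\le e^\varphi\,(\cL\varphi+\Gamma\varphi),
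\qquad\text{where}\qquad
(\Gamma\varphi)(x):=\frac1n\sum_{i,j\in[n]}r(x_i)\bigl(\varphi(x-\delta_i+\delta_j)-\varphi(x)\bigr)^2.
\end{equation}

\subsection{A Lyapunov function for one site}

\begin{proposition}[Geometric drift]\label{pr:drift}
There are constants $\eta,\lambda,K$ and functions $h_1,\ldots,h_n$ such that, at every configuration $x$ with at most $\brho n$ particles,
\[
e^{\eta x_i}\le h_i(x)\le2e^{\eta x_i}\qquad\text{and}\qquad(\cL h_i)(x)\le K-\lambda h_i(x).
\]
\end{proposition}

The choice $h_i=e^{\eta x_i}$ can fail, since by \eqref{eq:zeta} a tall pile has no downward drift when $\zeta=1$. But if $\zeta$ is close to $1$, then few sites are empty, and the system is busy creating empty sites. We add to $x_i$ a bounded term which records this progress. It is provided by the next lemma, in which $\theta\in(0,1)$ is defined by $r(1)(\theta^{-1}-1)=8$.

\begin{lemma}[Emptying one or two sites]\label{lm:empty}
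Let $S\subseteq[n]$ have one or two elements, and write $x_S:=\sum_{i\in S}x_i$. Then
\[
\cL\theta^{x_S}\ge2\theta^{x_S}-4\cdot\one_{(x_S=0)}.
\]
\end{lemma}

\begin{proof}
Particles enter $S$ at rate at most $2$, and an entrance lowers $\theta^{x_S}$ by at most $\theta^{x_S}$. If $x_S\ge1$, particles leave $S$ at rate at least $r(1)(n-2)/n\ge r(1)/2$, and an exit raises $\theta^{x_S}$ by $(\theta^{-1}-1)\theta^{x_S}$. Thus $\cL\theta^{x_S}\ge(4\cdot\one_{(x_S\ge1)}-2)\theta^{x_S}$, which is the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:drift}]
Set $\sigma:=\theta^{\brho}$ and $\eta:=\sigma/36$, and define
\[
w(x):=\frac1n\sum_{j=1}^n\theta^{x_j},
\qquad
V_i(x):=x_i+\frac{1-w(x)}4,
\qquad
h_i:=e^{\eta V_i}.
\]
The bounds on $h_i$ are clear. Jensen's inequality gives $w\ge\sigma$, and the proportion of empty sites is at most $1-\zeta$. Averaging Lemma \ref{lm:empty} over singletons therefore yields $\cL w\ge2\sigma-4(1-\zeta)$. When we combine this with \eqref{eq:zeta}, the term $\zeta$ cancels:
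\[
\cL V_i\le1-r(x_i)-\frac\sigma2.
\]
A jump changes $w$ by at most $1/n$. So the jumps from or to $i$, whose total rate is at most $2$, change $V_i$ by at most $2$. The other jumps, whose total rate is at most $n$, change $V_i$ by at most $1/n$. Hence $\Gamma V_i\le9$, and \eqref{eq:exp} gives
\[
\cL h_i\le h_i\left(\eta\,\cL V_i+9\eta^2\right)\le\eta h_i\left(1-r(x_i)-\frac\sigma4\right).
\]
Let $\lambda:=\eta\sigma/8$, and choose $k$ with $r(k)\ge1-\sigma/8$. Then $\cL h_i+\lambda h_i\le h_i\one_{(x_i<k)}\le2e^{\eta k}=:K$.
\end{proof}

\subsection{Coalescence of two extra particles}

We use the coupling of \cite{HS}. Let $\Delta(k):=r(k+1)-r(k)\in[0,1]$. Let $X$ be a zero-range process with $m-1$ particles, and let $I,J$ be the positions of two extra particles, which move as follows. At each ring of an independent rate-one Poisson clock, draw $u\in(0,1)$ and $k\in[n]$ uniformly and independently. Send $I$ to $k$ if $u\le\Delta(X_I)$, and send $J$ to $k$ if $u\le\Delta(X_J)$.

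In the configuration $X+\delta_I$, site $I$ emits particles at total rate $r(X_I)+\Delta(X_I)=r(X_I+1)$. So $X+\delta_I$ is a zero-range process with $m$ particles, and the same holds for $X+\delta_J$. These two processes agree from time $\tau:=\inf\{t\ge0\colon I(t)=J(t)\}$ onwards.

\begin{proposition}[Exponential coalescence]\label{pr:coal}
There are constants $C_0,c$ such that, from any initial state $(x,i,j)$ and for all $t\ge0$,
\[
\PP(\tau>t)\le C_0\,e^{\eta\|x\|_\infty-ct}.
\]
\end{proposition}

Theorem \ref{th:liquid} follows by the path coupling argument of Bubley and Dyer \cite{BD}.

\begin{proof}[Proof of Theorem \ref{th:liquid}]
Since $\cL h_i$ has mean zero under $\pi$, Proposition \ref{pr:drift} shows that $h_i$ has mean at most $K/\lambda$. As $e^{\eta\|y\|_\infty}\le\sum_ih_i(y)$, the second bound in \eqref{eq:liquid} follows.

Any $x\in\Omega$ can be turned into any $y\in\Omega$ in at most $m$ steps, each of which moves a particle from a site with too many to a site with too few. Two consecutive configurations have the form $\xi+\delta_i$ and $\xi+\delta_j$, with $\|\xi\|_\infty\le\max(\|x\|_\infty,\|y\|_\infty)$. By Proposition \ref{pr:coal} and the triangle inequality,
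\[
\tv{P_x^t-P_y^t}\le C_0\,m\,e^{\eta\|x\|_\infty+\eta\|y\|_\infty-ct}.
\]
Averaging over $y$ with respect to $\pi$ gives the first bound in \eqref{eq:liquid}.
\end{proof}

To prove Proposition \ref{pr:coal}, we add two functions. One decreases on average when the extra particles sit on tall piles, and the other when they sit on short ones. This is the usual pattern behind Harris-type theorems \cite{MT}. The use of a site average of exponentials as a Lyapunov function is borrowed from Tran \cite{Tran}, for whom $r$ is unbounded and no correction term is needed.

\begin{proof}[Proof of Proposition \ref{pr:coal}]
Let $\cG$ be the generator of $(X,I,J)$ killed at time $\tau$. It acts on functions of triples $(x,i,j)$ with $i\ne j$, and all such functions, including constant ones, are extended by $0$ to $\{i=j\}$. It is the sum of $\cL$, acting on $x$, and of the contribution of the clock.

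\emph{Tall piles.} Let $\overline h:=\frac1n\sum_kh_k$ and $U(x,i,j):=h_i(x)+h_j(x)+\frac2\lambda\overline h(x)$. A ring that moves both particles kills the process, so a ring with destination $k$ raises $U$ by at most $h_k$. By Proposition \ref{pr:drift}, with $K':=(2+2/\lambda)K$,
\begin{equation}\label{eq:U}
\cG U\le\cL U+\overline h\le K'-\lambda(h_i+h_j)-\overline h\le K'-\frac\lambda2U.
\end{equation}

\emph{Short piles.} Let $\phi(x,i,j):=\theta^{x_i+x_j}$. A ring lowers $\phi$ by at most $\phi$, so Lemma \ref{lm:empty} gives
\[
\cG\phi\ge\cL\phi-\phi\ge\phi-4\cdot\one_{(x_i=x_j=0)}.
\]
When $x_i=x_j=0$, the two particles jump together at rate $\Delta(0)=r(1)$. Hence $\cG1\le-r(1)\one_{(x_i=x_j=0)}$. The positive function $B:=4/r(1)-\phi$ therefore satisfies
\begin{equation}\label{eq:B}
\cG B\le-\phi.
\end{equation}

\emph{Conclusion.} On the set where $\frac\lambda4U<K'$, both $e^{\eta x_i}$ and $e^{\eta x_j}$ are less than $4K'/\lambda$, so $\phi$ is bounded below by a constant. We can thus choose a constant $A$ such that $K'\le\frac\lambda4U+A\phi$ everywhere. By \eqref{eq:U} and \eqref{eq:B}, the function $W:=U+AB$ satisfies $\cG W\le-\frac\lambda4U$. Since $1\le U\le W\le(1+4A/r(1))U$, we obtain $\cG W\le-cW$ for a constant $c$. It follows that
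\[
\PP(\tau>t)\le\EE\left[W(X(t),I(t),J(t))\one_{(\tau>t)}\right]\le e^{-ct}\,W(x,i,j)\le C_0\,e^{\eta\|x\|_\infty-ct}.\qedhere
\]
\end{proof}

\section{The speed of dissolution}\label{sec:solid}

In this section, we fix $T>0$ and an arbitrary sequence of initial states $x=x(n)\in\Omega$.

\subsection{Jump rate versus liquid density}

By \eqref{eq:zeta}, a tall pile shrinks at a speed close to $1-\zeta$. We first show that, at most times, $\zeta$ is determined by the density of the liquid. The threshold $L$ used to measure this density can be anywhere between $1$ and $n$ in order of magnitude.

\begin{proposition}[Local equilibrium]\label{pr:local}
If $L=L(n)$ satisfies $L\to\infty$ and $L/n\to0$, then
\[
\frac1n\,\EE\int_0^{Tn}\left|\zeta(X(t))-\Psi^{-1}\bigl(\ell_L(X(t))\bigr)\right|\dd t\longrightarrow0.
\]
\end{proposition}

We compare $X$ with a second zero-range process $Y$, having any number of particles, through the \emph{basic coupling}. For each pair $(i,j)$, a particle jumps from $i$ to $j$ in both processes at rate $\frac1n\min(r(X_i),r(Y_i))$, in $X$ alone at rate $\frac1n[r(X_i)-r(Y_i)]_+$, and in $Y$ alone at rate $\frac1n[r(Y_i)-r(X_i)]_+$.

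It is classical that discrepancies of opposite signs cancel under this coupling \cite{Liggett,Andjel}. This fact is used for hydrodynamic limits on lattices in \cite{Rezakhanlou}, through comparison with stationary product measures, and in a quantitative way in \cite{MMM}. On the complete graph, the rate of cancellation factorizes. As a result, the process with the smaller liquid density cannot have the larger jump rate for long.

\begin{lemma}[Cancellation of discrepancies]\label{lm:cancel}
For every $L>0$ and every $Y(0)\in\Z_+^n$,
\[
\EE\int_0^\infty\Bigl[\bigl(\zeta(X(t))-\zeta(Y(t))\bigr)\bigl(\ell_L(Y(t))-\ell_L(X(t))\bigr)\Bigr]_+\dd t\le\brho L.
\]
\end{lemma}

\begin{proof}
Let $D:=\sum_i[X_i-Y_i]_+$ and $S:=\{j\colon X_j<Y_j\}$. Joint jumps do not change $D$. If $X$ alone jumps from $i$ to $j$, then $X_i>Y_i$, because $r$ is non-decreasing. Such a jump lowers $D$ by one if $j\in S$, and leaves $D$ unchanged otherwise. Each site of $S$ contributes at most $L/n$ to $\ell_L(Y)-\ell_L(X)$, and each other site at most $0$. The jumps of $X$ alone therefore lower $D$ at rate
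\[
\frac1n\sum_{i=1}^n[r(X_i)-r(Y_i)]_+\cdot|S|\ \ge\ [\zeta(X)-\zeta(Y)]_+\cdot\frac nL\,[\ell_L(Y)-\ell_L(X)]_+.
\]
The same holds with $X$ and $Y$ exchanged, since $D$ differs from $\sum_i[Y_i-X_i]_+$ by a conserved quantity. Now add the two bounds, using $[a]_+[b]_++[-a]_+[-b]_+=[ab]_+$. We find that $D$ never increases, and that it drops by one at a rate at least $n/L$ times the integrand in the lemma. The total number of drops is at most $D(0)\le\brho n$.
\end{proof}

Taking $Y$ stationary, we will deduce that the pair $(\zeta(X),\ell_L(X))$ is essentially ordered with respect to every point of the graph of $\Psi$. This forces it to lie near the graph, by the one-dimensional case of Minty's monotonicity argument \cite{Minty}.

\begin{proof}[Proof of Proposition \ref{pr:local}]
Fix $z\in(0,1)$ and let $Y(0)$ have law $\nu_z^{\otimes n}$. Conditioned on the number of particles, this law is the reversible one, so $Y$ is stationary. Recall that $\nu_z$ has mean $\Psi(z)$, and note that $r$ has mean $z$ under $\nu_z$, because $r(k)\nu_z(k)=z\nu_z(k-1)$ for $k\ge1$. By the law of large numbers and the assumption $L\to\infty$,
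\begin{equation}\label{eq:lln}
\EE\bigl|\zeta(Y(t))-z\bigr|+\EE\bigl|\ell_L(Y(t))-\Psi(z)\bigr|\longrightarrow0,
\end{equation}
and the left-hand side does not depend on $t$. On the rectangle $Q:=[0,1]\times[0,\brho]$, define
\[
g_z(p,q):=\bigl[(p-z)(\Psi(z)-q)\bigr]_+.
\]
The integrand in Lemma \ref{lm:cancel} differs from $g_z(\zeta(X),\ell_L(X))$ by at most $(\Psi(z)+\brho)|\zeta(Y)-z|+|\ell_L(Y)-\Psi(z)|$. Since $L/n\to0$, the lemma and \eqref{eq:lln} give
\begin{equation}\label{eq:gz}
\frac1n\,\EE\int_0^{Tn}g_z\bigl(\zeta(X(t)),\ell_L(X(t))\bigr)\dd t\longrightarrow0.
\end{equation}
Now fix $\alpha>0$. We have $g_z(p,q)>0$ whenever $z$ lies strictly between $p$ and $\Psi^{-1}(q)$. So the open sets $\{g_z>0\}$, $z\in(0,1)$, cover the compact set $\{(p,q)\in Q\colon|p-\Psi^{-1}(q)|\ge\alpha\}$. Taking a finite subcover, we obtain $z_1,\ldots,z_N$ and $\kappa<\infty$, independent of $n$, such that
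\[
|p-\Psi^{-1}(q)|\le\alpha+\kappa\sum_{k=1}^Ng_{z_k}(p,q)\qquad\text{for all }(p,q)\in Q.
\]
By \eqref{eq:gz}, the quantity in the proposition has upper limit at most $\alpha T$, and $\alpha$ is arbitrary.
\end{proof}

\subsection{All piles shrink together}

Consider the continuous, non-decreasing and piecewise linear process
\[
F(t):=\int_0^t\bigl(1-\zeta(X(s))\bigr)\dd s.
\]
As observed in \cite{HS} for subsequential limits, $F(t)$ is the height lost by every pile that is still present at time $t$. We check this directly for finite $n$.

\begin{lemma}[Common loss of height]\label{lm:height}
There is a deterministic $\omega=\omega(n)\ge1$ with $\omega=o(n)$ such that, with probability tending to $1$,
\[
\bigl|X_i(t)-[x_i-F(t)]_+\bigr|\le\omega\qquad\text{for all }i\in[n]\text{ and }t\le Tn.
\]
\end{lemma}

\begin{proof}
Set $k:=\lceil n^{2/3}\rceil$ and $\omega:=3k+Tn(1-r(k))=o(n)$. Let
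\[
M_i(t):=X_i(t)-x_i-\int_0^t\bigl(\zeta(X(s))-r(X_i(s))\bigr)\dd s.
\]
Since $\Gamma x_i\le2$, it follows from \eqref{eq:zeta} and \eqref{eq:exp} that $\exp(uM_i(t)-2u^2t)$ is a supermartingale for $|u|\le1$. The maximal inequality with $u=\pm n^{-1/2}$ and a union bound give
\[
\PP\left(\max_{i\in[n]}\sup_{t\le Tn}|M_i(t)|>k\right)\le2n\,e^{2T-k/\sqrt n}\longrightarrow0.
\]
Outside this event, we have for all $i$ and all $s\le t\le Tn$,
\begin{equation}\label{eq:increment}
\left|X_i(t)-X_i(s)+F(t)-F(s)-\int_s^t\bigl(1-r(X_i(s'))\bigr)\dd s'\right|\le2k.
\end{equation}
Taking $s=0$ and recalling that $X_i(t)\ge0$, we get $X_i(t)\ge[x_i-F(t)]_+-2k$. For the upper bound, we may assume that $X_i(t)\ge k$. Let $s\ge0$ be the smallest time such that $X_i\ge k$ throughout $[s,t]$. Then \eqref{eq:increment} yields
\[
X_i(t)\le\bigl\{X_i(s)+F(s)-F(t)\bigr\}+Tn(1-r(k))+2k.
\]
If $s=0$, the term in braces is $x_i-F(t)$. If $s>0$, then $X_i(s)=k$, and the term in braces is at most $k$ because $F$ is non-decreasing.
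\end{proof}

\subsection{Separation of variables}

By Lemma \ref{lm:height}, the value of $F$ determines the liquid density. By Proposition \ref{pr:local}, the liquid density determines $F'$. It remains to integrate this relation.

\begin{proof}[Proof of Theorem \ref{th:solid}]
Take $L:=\sqrt{n\omega}$, so that $L\to\infty$, $L/n\to0$ and $\omega/L\to0$. We have
\[
\ell_L(X(t))=\frac mn-\frac1n\sum_{i=1}^n[X_i(t)-L]_+,
\qquad
\ell_{F(t)+L}(x)=\frac mn-\frac1n\sum_{i=1}^n\bigl[[x_i-F(t)]_+-L\bigr]_+.
\]
Each sum has at most $m/L$ non-zero terms. On the event of Lemma \ref{lm:height}, the two quantities thus differ by at most $2\brho\,\omega/L=o(1)$, for all $t\le Tn$. Since $F'=1-\zeta(X)$ and $\Psi^{-1}$ is uniformly continuous on $[0,\brho]$, Proposition \ref{pr:local} implies that
\[
\mathcal E:=\int_0^{Tn}\bigl|F'(t)-v_x(F(t)+L)\bigr|\dd t
\]
satisfies $\mathcal E/n\to0$ in probability. Recall that $H_x'=1/v_x\le1/\beta$. By the chain rule, for $t\le Tn$,
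\[
\bigl|H_x(F(t)+L)-t\bigr|\le H_x(L)+\int_0^t\left|\frac{F'(s)}{v_x(F(s)+L)}-1\right|\dd s\le\frac{L+\mathcal E}\beta.
\]
As $f_x=H_x^{-1}$ is $1$-Lipschitz, the same bound holds for $|F(t)+L-f_x(t)|$. Hence $\frac1n\sup_{t\le Tn}|F(t)-f_x(t)|\to0$ in probability, and Lemma \ref{lm:height} completes the proof.
\end{proof}

\end{document}
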